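\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hT}{\hat T}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}

\title{Smooth Legendrian varieties of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the structure of the smooth Legendrian subvarieties of $\PP^{2n+1}$ of degree less than $2^{(n+1)/2}/n$. Each of them is the envelope of a family of Lagrangian linear subspaces, and is fibred over this family in complete intersections of quadrics. An exponential bound on the degree is the most one can have. It follows that a non-linear smooth Legendrian variety of Picard number $1$ has degree exponential in its dimension. If it is Fano, its index is at most $2n/3$, with equality only for four subadjoint varieties, and is less than $(n+1)/2+\log_2 n$.
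\end{abstract}

\tableofcontents

\section{Introduction}

A subvariety of the complex projective space $\PP^{2n+1}$ is Legendrian if its affine cone is Lagrangian. Singular examples are easy to write down. The smooth ones in the literature come from a few sources:
\begin{enumerate}
\item linear subspaces and the subadjoint varieties, that is, $\PP^1\times Q^{n-1}$, the twisted cubic and the four varieties
\begin{equation}\label{four}
Gr_L(3,6),\qquad Gr(3,6),\qquad \mathbb S_6,\qquad E_7/P_7
\end{equation}
of dimensions $6$, $9$, $15$ and $27$;
\item curves \cite{Br} and some surfaces \cite{LM}, \cite{Bu2};
\item Buczy\'nski's compactification $X_{\rm inv}(3)$ of $\mathbf{SL}_3$, with its symmetric and skew-symmetric analogues \cite{Bu3};
\item general linear sections of Legendrian varieties, among them the sections of conormal varieties which miss the singular locus \cite{Bu4}.
\end{enumerate}
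The last construction gives infinitely many families, so there is no hope for a finite list. The classification results have mostly been characterisations of the subadjoint varieties: by quadratic equations \cite{Bu1}, by homogeneity \cite{LM}, by prolongations \cite{Hw} and by the degree of the dual variety \cite{Ye1}. Ye has also shown that the dual variety has degree at least $3\cdot 2^n-2$ when the variety is not covered by lines \cite{Ye2}. We know of no structure theorem which assumes no symmetry and reaches beyond the homogeneous examples. In this article we prove one. It covers all degrees up to a bound exponential in the dimension (see theorem \ref{thm_degree}).

Smooth Legendrian varieties attracted attention because they parametrise the lines through a general point of a contact Fano manifold \cite{Ke}. Proofs that these manifolds are homogeneous have now appeared \cite{OAI}, \cite{HLW}, but the problem of describing the Legendrian varieties themselves remains. Our model for an answer is the theory of varieties of small codimension. There, varieties whose degree is small compared with their dimension are complete intersections \cite{Ha}, and for varieties cut out by quadrics the first exceptions are homogeneous \cite{IR}. For Legendrian varieties the part of complete intersections is played by envelopes of linear spaces, and the first exceptions are the varieties \eqref{four}.

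We fix the notation first and state the results in section \ref{results}.

\subsection{Notation and definitions}

\subsubsection{Legendrian variety $X$}

Let $V$ be a complex vector space of dimension $2n+2$ with a symplectic form $\omega$. Projective spaces and bundles parametrise lines. For a subvariety $M\subset\PP(U)$ we write $\hat M\subset U$ for its affine cone. At a smooth point $x$ we write $\hT_xM\subset U$ for the tangent space of the cone and $\II$ for the second fundamental form.

Throughout, $X\subset\PP(V)$ is a smooth irreducible closed subvariety which is \emph{Legendrian}, i.e.\ all the spaces $\hT_xX$ are Lagrangian. It has dimension $n$. We denote its degree by $d$ and the hyperplane class by $H$.

\subsubsection{Lines and the numbers $p$ and $c$}

Let $\cL_x\subset\PP(T_xX)$ be the set of directions of the lines in $X$ through $x$. For general $x$ we put
\[
p:=\dim\cL_x,\qquad c:=n-1-p .
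\]
If $\cL_x$ is empty, then $p=-1$ and $c=n$. The variety $X$ is linear if and only if $c=0$.

\subsubsection{Smooth systems of quadrics}

We identify a quadratic form with its symmetric bilinear form. A vector space $\cQ$ of quadratic forms on a vector space $T$, with $\dim\cQ<\dim T$, is a \emph{smooth system} if $Q(v,\cdot)\neq0$ whenever $0\ne Q\in\cQ$ and $v\neq 0$ is a common zero of $\cQ$. Equivalently, a basis of $\cQ$ defines a smooth complete intersection in $\PP(T)$.

\subsubsection{Characteristics $Z_u$ and envelopes}\label{notation_envelope}

Let $\LG(V)$ be the Grassmannian of Lagrangian subspaces, and let $\Lambda_u\subset V$ be the subspace given by a point $u$. The tangent space $T_u\LG(V)$ is the space of quadratic forms on $\Lambda_u$. The velocity of a curve $u(t)$ is the form $Q(v,v')=\omega(\dot v,v')$, where $v(t)\in\Lambda_{u(t)}$ is any extension of $v$.

Let $B\subset\LG(V)$ be an irreducible subvariety of dimension $b<n$. For a smooth point $u\in B$, the \emph{characteristic}
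\[
Z_u\subset\PP(\Lambda_u)\simeq\PP^n
\]
is the zero scheme of the quadrics in $T_uB$. We call $X$ a \emph{fibred envelope with base $B$} if there is a dominant rational map $\varphi\colon X\dashrightarrow B$ such that for general $u\in B$:
\begin{itemize}
\item $T_uB$ is a smooth system;
\item $Z_u$ is contained in the domain of $\varphi$, and $\varphi^{-1}(u)=Z_u$.
\end{itemize}
Then $X$ is the closure of the union of the general characteristics, so $B$ determines $X$. Linear subspaces are the case $b=0$, and $\PP^1\times Q^{n-1}$ is an example with $b=1$.

We record a formula for later use. Let $\varphi$ be any map from an open subset of $X$ to $\LG(V)$ with $x\in\PP(\Lambda_{\varphi(x)})$ for all $x$. If $x=[y]$, $\xi\in\hT_xX$ and $Q_\xi:=d\varphi(\xi)$, then
\begin{equation}\label{dphi}
Q_\xi(y,\cdot)=\omega(\xi,\cdot)|_{\Lambda_{\varphi(x)}},\qquad\text{and so}\qquad Q_\xi(y,y)=0 .
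\end{equation}

\subsubsection{Schemes $X_\nu$}

Let $\nu\colon\tilde B\to\LG(V)$ be an immersion of a smooth projective variety, and let $\Lambda$ be the pullback of the tautological bundle. The differential of $\nu$ is a section of $\Omega_{\tilde B}\otimes\cO(2)$ on $\PP(\Lambda)$. We denote its zero scheme by $X_\nu$.

On the total space of $\Lambda$, the value of the form $\omega(dv,v)$ on a vector lying over $Q\in T_u\tilde B$ is $Q(v,v)$. So this form vanishes on the cone over $X_\nu$. Hence, if $X_\nu$ is smooth of dimension $n$ and the projection $X_\nu\to\PP(V)$ is an embedding, then the image is a smooth Legendrian variety. This is the classical method of generating families, applied to a family of quadratic forms.

\subsection{Main Results}\label{results}

Put
\[
D(n):=\max\Big\{\,2^{\frac n3+1},\ \tfrac1n\,2^{\frac{n+1}2}\Big\}.
\]

\begin{theo}\label{thm_degree}
Let $X\subset\PP^{2n+1}$ be a smooth Legendrian variety of dimension $n\ge4$ and degree $d<D(n)$. Then $X$ is a fibred envelope and the map $\varphi\colon X\to B$ is a morphism. The dimension $b$ of the base satisfies
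\[
6b\le n\qquad\text{and}\qquad 2^b\binom nb\le d .
\]
\end{theo}

The proof begins with the inequality $d\ge 2^c$, which shows that a Legendrian variety of small degree contains many lines. Such varieties are described by the next theorem, in which the degree plays no role.

\begin{theo}\label{thm_lines}
Let $n\ge4$. Assume $X$ is not a fibred envelope with a base of dimension $b\le n/4$. Then:
\begin{itemize}
\item[(a)] $c\ge\frac n3+1$, with equality if and only if $X$ is one of the varieties \eqref{four};
\item[(b)] $c>\frac{n+1}2-\log_2n$.
\end{itemize}
\end{theo}

Both theorems are proved in section \ref{section_classification}, using the results on cubic forms from section \ref{section_cubic}. The three varieties of \cite{Bu3} have $c=\frac{n+4}3$, the next possible value after the equality in (a).

In a smaller range, which still exceeds every polynomial in $n$, we also control the base and all the special fibres.

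\begin{theo}\label{thm_fine}
In the situation of theorem \ref{thm_degree}, assume $b(b+3)\le2n$. This holds whenever $d\le n^{\sqrt n/2}$. Then the normalisation $\tilde B$ of $B$ is smooth, the map $\nu\colon\tilde B\to\LG(V)$ is an immersion, and the projection to $\PP(V)$ is an isomorphism $X_\nu\simeq X$.
\end{theo}

For example, fix $k$ and let $n$ be large. Then every smooth Legendrian $n$-fold of degree at most $n^k$ is of the form $X_\nu$ with $\dim\tilde B\le k$. The theorem is proved in section \ref{section_special}.

\subsection{Consequence 1: Picard number one}

\begin{cor}\label{cor_picard}
Let $n\ge4$ and let $X$ be non-linear, of Picard number $1$. Then $d\ge D(n)$. If $-K_X\equiv rH$, then
\[
r\le\tfrac{2n}3\qquad\text{and}\qquad r<\tfrac{n+1}2+\log_2n,
\]
and $r=\frac{2n}3$ only for the varieties \eqref{four}.
\end{cor}

\subsection{Consequence 2: Minimal degree}

\begin{cor}\label{cor_minimal}
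Let $n\ge10$ and let $X$ be non-linear. Then $d\ge2n$, with equality only for $\PP^1\times Q^{n-1}$.
\end{cor}

The two corollaries are proved in section \ref{section_corollaries}.

\subsection{Sharpness}

Both bounds on the degree in theorem \ref{thm_degree} have the right type of growth. We check this in section \ref{section_examples} on the sections of conormal varieties from \cite{Bu4}.

\begin{prop}\label{prop_examples}\hfill
\begin{itemize}
\item[(i)] Let $M$ be a smooth projective variety of dimension $b\ge1$. For every $n\ge2b$ there is a smooth Legendrian $n$-fold which is a fibred envelope with base birational to $M$, and its degree is $O(n^b)$ as $n\to\infty$.
\item[(ii)] For every $n\ge2$ there is a smooth Legendrian $n$-fold with ample canonical bundle and degree less than $4\cdot45^n$.
\end{itemize}
\end{prop}

The varieties in theorem \ref{thm_degree} are covered by lines, so by (ii) the function $D(n)$ cannot be replaced by one of more than exponential growth. We do not know the best base of the exponential. Nor do we prove that the assumption $b(b+3)\le2n$ can be dropped from theorem \ref{thm_fine}.

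\section{The cubic form and its singular locus}\label{section_cubic}

We start with two lemmas from projective geometry. A line in a smooth projective variety is \emph{free} if its normal bundle is globally generated. All lines through a general point are free \cite[II.3.11]{Ko}.

\begin{lem}\label{lem_lines}
Let $M\subset\PP(U)$ be a smooth projective variety and put $G:=(U\otimes\cO)/\hT M$. Let $\ell\subset M$ be a free line with direction $v$ at a point $x\in\ell$. Assume $G|_\ell$ has no summand of degree greater than $1$. Put
\[
k:=\deg G|_\ell=\dim M+1+K_M\cdot\ell,\qquad \Theta_\ell:=\bigcap_{z\in\ell}\hT_zM .
\]
Then the variety of lines through $x$ is smooth of codimension $k$ in $\PP(T_xM)$ at $[v]$. The tangent space to its cone at $v$ is $\Theta_\ell/\hat x$, and this space equals $\ker\II(v,\cdot)$.
\end{lem}

\begin{proof}
The normal bundle $N_\ell$ is a sum of copies of $\cO(1)$ and $\cO$. The bundle $\hT M|_\ell$ is an extension of $N_\ell(-1)$ by $\hat\ell\otimes\cO$, so it is isomorphic to $(\Theta_\ell\otimes\cO)\oplus\cO(-1)^k$. Since $H^1(N_\ell(-1))=0$, the variety of lines through $x$ is smooth at $\ell$, with tangent space $H^0(N_\ell(-1))=\Theta_\ell/\hat\ell$.

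By assumption $H^1(G^*|_\ell)=0$, so $(U/\Theta_\ell)^*\to H^0(\cO(1)^k)$ is onto. Let $\varepsilon$ be an affine coordinate on $\ell$ centred at $x$. Then $\hT M/\Theta_\ell$ has a frame $e_i+\varepsilon f_i$, where the $2k$ vectors $e_i,f_i$ are independent in $U/\Theta_\ell$. The map $\II(v,\cdot)$ is differentiation along $\ell$ modulo $\hT_xM$. It kills $\Theta_\ell$ and sends $e_i$ to $f_i$.
\end{proof}

\begin{lem}\label{lem_quadrics}
Let $\cQ$ be a smooth system of dimension $b$ on a space of dimension $k$.
\begin{itemize}
\item[(i)] Every non-zero $Q\in\cQ$ has rank at least $k-b+1$.
\item[(ii)] Let $k\ge2b$ and let $M$ be a connected $k$-dimensional complex submanifold of a projective space. Assume that at a general point the quadrics of $\II$ form a smooth system of dimension $b$. Then $M$ spans a $\PP^{k+b}$, which is its second osculating space at every such point.
\end{itemize}
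\end{lem}

\begin{proof}
Complete $Q$ to a basis of $\cQ$. If $\dim\ker Q\ge b$, then the other $b-1$ quadrics have a common zero $v\ne0$ in $\ker Q$. This contradicts smoothness and proves (i).

The partial derivatives of any cubic in the third fundamental form of $M$ are quadrics of $\II$ \cite[(1.47)]{GH}. Such a cubic therefore depends on at most $b$ variables, and its derivatives have rank at most $b$. They vanish by (i). So the third fundamental form is zero and the second osculating space is constant.
\end{proof}

\subsection{Lines and the degree}

Fix $x\in X$ and a decomposition $V=U\oplus U^*$ into Lagrangian subspaces with $U=\hT_xX$. Locally $\hat X$ is the graph of $dg$, where $g$ is a function on an open subset of $U$, homogeneous of degree $2$. At a point $y$ we have $g'''(y,\cdot,\cdot)=0$. So $g'''$ induces a symmetric trilinear form $F=F_x$ on $T_xX$, called the \emph{cubic form} of $X$. Under the identification $V/\hT_xX=(\hT_xX)^*$ we have
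\[
\II(v,v')=F(v,v',\cdot).
\]
In particular the second osculating space of $X$ at $x$ lies in $\hat x^{\perp}$. The form $F_x$ is zero at a general point only if $X$ is linear.

Put $\Sing F:=\{[v]\mid F(v,v,\cdot)=0\}$. Landsberg and Manivel proved that
\begin{equation}\label{LM}
\cL_x=\Sing F_x\quad\text{for general }x\in X
\end{equation}
\cite[thm.~16]{LM}. For a free line $\ell$, the bundle $(V/\hT X)|_\ell=(\hT X)^*|_\ell$ is a sum of copies of $\cO$ and $\cO(1)$. So by lemma \ref{lem_lines}, for general $x$ the variety $\Sing F_x$ is smooth, and for each of its components $C$
\begin{equation}\label{morse}
\ker F(v,\cdot,\cdot)=\hT_vC\quad\text{for all }[v]\in C .
\end{equation}

\begin{prop}\label{prop_2c}
We have $d\ge2^c$.
\end{prop}

\begin{proof}
Let $x$ be general and $c>0$. In an affine chart centred at $x$, the variety $X$ is a graph over a neighbourhood of $0$ in $T_xX$. Among the coordinates of the chart are $w_1,\dots,w_n$ and the derivatives $\partial f/\partial w_i$, where $f(w)=\frac16F(w,w,w)+O(|w|^4)$.

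By \eqref{LM} there is a $c$-dimensional subspace $W_0\subset T_xX$ with $\PP(W_0)\cap\Sing F=\emptyset$. Choose vectors $e_1,\dots,e_c$ such that the quadrics $F(e_j,w,w)$ have no common zero in $\PP(W_0)$. Take the $n-c$ hyperplanes given by the equations of $W_0$ and the $c$ hyperplanes given by $\partial_{e_j}f$. The point $x$ is isolated in their intersection with $X$ and has multiplicity $2^c$. The claim follows from the refined B\'ezout theorem \cite[\S12.3]{Fu}.
\end{proof}

\subsection{Cubics vanishing on the span}

In the rest of section \ref{section_cubic}, $F\ne0$ is any symmetric trilinear form on an $n$-dimensional space $W$. We let $C$ be a smooth connected component of $\Sing F$ satisfying \eqref{morse}, of dimension $p\ge1$ and codimension $c=n-1-p$. We denote by $D\subset W$ the span of $\hat C$.

By \eqref{morse}, the bundle $G:=(W\otimes\cO)/\hT C$ of rank $c$ carries a non-degenerate symmetric form with values in $\cO(1)$. Hence
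\begin{equation}\label{selfdual}
G\simeq G^*(1).
\end{equation}
This self-duality of smooth singular schemes was used in \cite{Al}.

\begin{prop}\label{prop_ci}
Assume $F$ vanishes on $D$, and put $b:=\dim W/D$. Then $c=2b$. The quadrics $F(\xi,\cdot,\cdot)|_D$, $\xi\in W/D$, form a smooth system of dimension $b$ with zero scheme $C$.
\end{prop}

\begin{proof}
The subbundle $I:=D/\hT C$ of $G$ is isotropic, of rank $c-b$. So $R:=I^\perp/I$ has rank $2b-c$ and $R\simeq R^*(1)$. If $R\ne0$, it has positive degree on curves in $C$. But $R$ is a subbundle of the trivial bundle $(W/D)\otimes\cO$. Hence $c=2b$ and $I=I^\perp$.

It follows that $F(\xi,v,\cdot)|_D\neq0$ for $[v]\in C$ and $\xi\notin D$. So the $b$ quadrics meet transversally along $C$, which has codimension $b$ in $\PP(D)$. Thus $C$ is a connected component of their zero scheme. This scheme is connected because $p\ge1$.
\end{proof}

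\subsection{The remaining cubics}

Part (i) below is a direct application of Zak's theorems; compare \cite{FJZ}. For part (ii) we construct a Clifford module from the second fundamental form of $C$. This idea is due to Landsberg \cite{La}. The versions in \cite{La} and \cite{Na}, like the divisibility theorem of \cite{Ru}, need extra assumptions on the secant variety, the tangential projection or the entry loci. Here the cubic replaces them.

\begin{prop}\label{prop_clifford}
Assume $F$ does not vanish on $D$.
\begin{itemize}
\item[(i)] We have $p\le2c-4$. In case of equality, $C=\Sing F$ is a Severi variety in $\PP(W)$.
\item[(ii)] If $\delta:=p-c+2\ge3$, then $2^{\lfloor(\delta-1)/2\rfloor}\le c-2$.
\end{itemize}
\end{prop}

\begin{proof}
The cubic vanishes on every line joining two points of $\Sing F$. So the secant variety of $C$ is a proper subvariety of $\PP(D)$. Zak's theorem on linear normality \cite{Za} gives $\frac32p+2\le\dim\PP(D)\le p+c$. In case of equality, $D=W$ and $C$ is a Severi variety. By Zak's classification its secant variety is a cubic hypersurface, singular exactly along $C$. This hypersurface must be $\{F=0\}$, which proves (i). We prove (ii) in four steps.

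\medskip\noindent\emph{Step 1: a null quadratic map.}
Fix a general $a\in\hat C$. Put $T:=\hT_aC/\C a$ and $N:=W/\hT_aC$, of dimensions $p$ and $c$. The form $\langle\cdot,\cdot\rangle:=F(a,\cdot,\cdot)$ is non-degenerate on $N$.

Take an arc $\gamma=a+\varepsilon t+\varepsilon^2t_2+\varepsilon^3t_3+\dots$ in $\hat C$. From $F(\gamma,\gamma,\cdot)=0$ we get
\[
F(t,t,\cdot)+2F(a,t_2,\cdot)=0,\qquad F(t,t_2,\cdot)+F(a,t_3,\cdot)=0 .
\]
By the first equation, the map $q:=-\II\colon\Sym^2T\to N$ satisfies $\langle q(t,t),\cdot\rangle=F(t,t,\cdot)$. Evaluating the second on $t$ gives $F(t,t,t_2)=0$, that is, $\langle q(t,t),q(t,t)\rangle=0$. After polarisation,
\begin{equation}\label{null}
\langle q(x_1,x_2),q(x_3,x_4)\rangle+\langle q(x_1,x_3),q(x_2,x_4)\rangle+\langle q(x_1,x_4),q(x_2,x_3)\rangle=0 .
\end{equation}
We write $q_x:=q(x,\cdot)$. Note that $q\ne0$, because $C$ is not linear.

Let $\Sigma:=\{u\in T\setminus0\mid q(u,u)=0\}$. For $u\in\Sigma$, the line $\ell$ through $[a]$ in the direction $u$ lies in $\Sing F$, hence in $C$. So $\Sigma$ is the cone over the variety of lines in $C$ through $[a]$. As $G$ is globally generated, \eqref{selfdual} gives $G|_\ell\simeq\cO^{c/2}\oplus\cO(1)^{c/2}$. By lemma \ref{lem_lines},
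\begin{equation}\label{sigma}
\Sigma\text{ is smooth},\qquad T_u\Sigma=\ker q_u,\qquad \operatorname{rk}q_u=c/2\quad\text{for all }u\in\Sigma .
\end{equation}

\medskip\noindent\emph{Step 2: a smooth system.}
Fix a general $t\in T$ and put
\[
w:=q(t,t)\neq0,\qquad K:=\ker q_t,\qquad I:=\im q_t,\qquad P:=I^\perp,\qquad s:=\dim P .
\]
Then $\dim K=p-c+s=\delta-2+s>s$. By \eqref{null} we have $w\in P$ and $q(K,K)\subset P$. In particular $K\cap\Sigma\ne\emptyset$. We claim that
\begin{equation}\label{onto}
q_u(K)=P\quad\text{for all }u\in K\cap\Sigma .
\end{equation}

By \eqref{sigma}, the set $\{(u,x)\in\Sigma\times T\mid q(u,x)=0\}$ is a vector bundle over $\Sigma$, of total dimension $2p-c$. Since $t$ is general, its projection to $T$ is a submersion at every point $(u,t)$. The kernel of the differential at this point is $K\cap\ker q_u$. So this space has dimension $p-c=\dim K-s$, which proves \eqref{onto}.

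Thus the forms $\lambda\circ q|_K$, $\lambda\in P^*$, make a smooth system of dimension $s$ on $K$. Also, the vectors $q(u,u)$ with $u\in K$ span $P$.

\medskip\noindent\emph{Step 3: a Clifford module.}
Put $S:=I/(I\cap P)$, with the induced non-degenerate form. Since $0\ne w\in I\cap P$, we have $\dim S\le c-2$. For $x\in T$ let $\bar x\in S$ be the class of $q_t(x)$.

The map $q_t$ has maximal rank in the linear family $\{q_x\}$, so $q_x(\ker q_t)\subset\im q_t$ for all $x$. In other words $q_u(T)\subset I$ for $u\in K$. For such $u$, equation \eqref{null} gives
\[
\langle q_t(x),q_u(y)\rangle+\langle q_t(y),q_u(x)\rangle=0 .
\]
Hence sending $\bar x$ to the class of $q_u(x)$ defines a skew endomorphism $J_u$ of $S$, linear in $u\in K$. Again by \eqref{null},
\[
\langle q(u,u),q(x,y)\rangle=2\langle J_u^2\bar x,\bar y\rangle,\qquad
\langle w,q(x,y)\rangle=-2\langle\bar x,\bar y\rangle .
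\]
Since the $q(u,u)$ span $P$, the formula $\langle\xi,q(x,y)\rangle=2\langle A_\xi\bar x,\bar y\rangle$ defines a linear map $A\colon P\to\End S$. It satisfies
\[
A_{q(u,u)}=J_u^2,\qquad A_w=-\mathrm{id}.
\]

Choose a basis $\xi_j$ of $P$ and write $q(u,u)=\sum Q_j(u)\xi_j$ on $K$. As $J_u$ commutes with its square,
\[
\sum_jQ_j(u)\,[J_u,A_{\xi_j}]=0 .
\]
Each matrix entry of this identity is a linear syzygy between the quadrics $Q_j$. By Step 2 they form a regular sequence, so they have no non-zero linear syzygy. Hence all $A_\xi$ commute with all $J_u$, and therefore with each other.

Assume $S\ne0$. Let $S_\lambda\ne0$ be a common eigenspace of the $A_\xi$, with eigenvalue $\lambda\in P^*$. Then $\lambda\ne0$, because $\lambda(w)=-1$. The $J_u$ preserve $S_\lambda$, and on it $J_u^2=\lambda(q(u,u))$. By lemma \ref{lem_quadrics}(i), the form $\lambda\circ q|_K$ has rank at least $\dim K-s+1=\delta-1$. So $S_\lambda$ is a non-zero module over the Clifford algebra of a non-degenerate form in $\delta-1$ variables. This gives
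\[
2^{\lfloor(\delta-1)/2\rfloor}\le\dim S_\lambda\le c-2 .
\]

\medskip\noindent\emph{Step 4: the module is not zero.}
Assume $S=0$ for general $a$ and $t$. Then $\langle q(t,t),q(x,y)\rangle=0$ for all $t,x,y$, so the span $N'\subset N$ of the values of $q$ is isotropic. By \eqref{sigma}, $N'=\im q_u$ for every $u\in\Sigma$, and it has dimension $c/2$. Thus the second fundamental form of $C$ is a smooth system of dimension $c/2$.

Since $p\ge c$, lemma \ref{lem_quadrics}(ii) shows that $D/\hT_aC=N'$. Hence $F(a,D,D)=0$. The general points $a$ span $D$, so $F$ vanishes on $D$, against our assumption.
\end{proof}

\section{Legendrian varieties with many lines}

In this section we pass from the cubic form at a general point to the whole variety.

\subsection{Construction of the envelope}

Assume $X$ is not linear and
\begin{equation}\label{range}
p\ge\max\{1,\,c-1\}.
\end{equation}
For general $x$ there is then only one component $C_x$ of $\cL_x$ of dimension $p$. Indeed, two such components would be disjoint, so their join would have dimension $2p+1\ge n-1$, while $F_x\neq0$ vanishes on the join. Hence $C_x$ and its span $D_x\subset T_xX$ depend algebraically on $x$ in a dense open subset, and the lines given by the $C_x$ form an irreducible family. By lemma \ref{lem_lines} these lines satisfy
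\begin{equation}\label{canonical}
-K_X\cdot\ell=n+1-c .
\end{equation}

The next proposition starts with an integrability argument in the manner of Hwang and Mok \cite{HM}.

\begin{prop}\label{prop_envelope}
Assume \eqref{range}, and that $F_x$ vanishes on $D_x$ for general $x$. Then $X$ is a fibred envelope with a base of dimension $b=c/2\le n/4$.
\end{prop}

\begin{proof}
By proposition \ref{prop_ci}, the space $D_x$ has codimension $b=c/2$. The variety $C_x\subset\PP(D_x)$ is defined by the smooth system $\cQ_x$ of the restrictions to $D_x$ of the quadrics of $\II$. Condition \eqref{range} gives $n\ge4b$.

\medskip\noindent\emph{Step 1: the leaves span Lagrangian subspaces.}
For $x=[y]$ let $\cD_y\subset\hT_xX\subset V$ be the preimage of $D_x$. This is a distribution on an open subset of $\hat X$. Differentiation in the vector space $V$ gives a bilinear map
\[
\sigma\colon\cD_y\times\cD_y\to V/\cD_y,\qquad\sigma(t,t'):=\partial_t\tilde t'\bmod\cD_y,
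\]
where $\tilde t'$ is any local section of $\cD$ extending $t'$. It vanishes if either argument is $y$, so we regard it as a bilinear map on $D_x$. Modulo $\hT_xX$ it equals $\II$.

Let $[v]\in C_x$ and let $\ell$ be the corresponding line. By lemma \ref{lem_lines}, the constant subspace $\Theta_\ell$ lies in $\cD$ at all points of $\hat\ell$ near $y$. Therefore $\sigma(v,t)=0$ for all $t\in\hT_vC_x$. So for every linear form $\alpha$ on $V/\cD_y$, the map $v\mapsto\alpha\sigma(v,\cdot)$ is a global section of
\[
N^*_{C_x/\PP(D_x)}(2)\simeq\cQ_x\otimes\cO_{C_x}.
\]
Hence there is $Q\in\cQ_x$ with $\alpha\sigma(v,\cdot)=Q(v,\cdot)$ for all $[v]\in C_x$. As $C_x$ spans $D_x$, we get $\alpha\sigma=Q$.

In particular $\sigma$ is symmetric. So $\cD$ is integrable, and $\sigma$ is the second fundamental form of the leaves. Its quadrics are exactly those of $\cQ_x$, since its reduction modulo $\hT_xX$ already gives all of them. The leaves in $X$ have dimension $n-b\ge2b$. By lemma \ref{lem_quadrics}(ii) a leaf spans a subspace $\PP(\Lambda)$ of dimension $n$, which is its second osculating space. The $b$-dimensional space $\Lambda/\cD_y$ has a $b$-dimensional image in $V/\hT_xX$, so
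\begin{equation}\label{intersection}
\Lambda\cap\hT_xX=\cD_y .
\end{equation}
Moreover $\Lambda$ lies in the second osculating space of $X$ at $x$, hence in $y^\perp$. This holds at all points of the leaf, and they span $\Lambda$. Thus $\Lambda$ is Lagrangian.

The space $\Lambda$ is computed algebraically from $\cD$, so we obtain a rational map $\varphi\colon X\dashrightarrow\LG(V)$, constant on the leaves. Let $B$ be the closure of its image. By \eqref{dphi} and \eqref{intersection}, $Q_\xi(y,\cdot)=0$ only for $\xi\in\cD_y$. So $\ker d\varphi=D_x$ and $\dim B=b$. For general $x$, the $b$ quadrics of $T_{\varphi(x)}B$ vanish at $x$ and have independent differentials there.

\medskip\noindent\emph{Step 2: the fibres are the characteristics.}
Let $u\in B$ be general, and let $Z\subset\PP(\Lambda_u)$ be the closure of a component of $\varphi^{-1}(u)$. For general $x\in Z$, the lines given by $C_x$ lie in $Z$ and sweep out a cone of dimension $n-2b\ge n/2$. Any two such cones meet in $\PP(\Lambda_u)$. By specialisation, every point of $Z$ is joined to a general point of $Z$ by a chain of two lines of our family contained in $Z$. A line is disjoint from, or contained in, any effective Cartier divisor of degree $0$ on it. Therefore:
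\begin{itemize}
\item[$(*)$] an effective Cartier divisor on $Z$ of degree $0$ on these lines is empty.
\end{itemize}

Let $E$ be a general member of the linear system without fixed part which defines $\varphi$. A general line of the family is free, so it misses the indeterminacy locus \cite[II.3.7]{Ko}. It is also contracted, so $E\cdot\ell=0$. By $(*)$, $Z$ is disjoint from $E$, and $\varphi$ is defined along $Z$. The general fibre is smooth, and any other component of it would meet $Z$ in $\PP(\Lambda_u)$. So $Z=\varphi^{-1}(u)$ is smooth, with trivial normal bundle in $X$.

The quadrics in $T_uB$ vanish on $Z$. They give a map of bundles of rank $b$,
\[
T_uB\otimes\cO_Z(-2)\longrightarrow N^*_{Z/\PP(\Lambda_u)},
\]
which is generically an isomorphism. By \eqref{canonical}, $\det N_{Z/\PP(\Lambda_u)}$ has degree $n+1+K_X\cdot\ell=2b$ on our lines. So the degeneracy divisor has degree $0$ on them, and is empty by $(*)$. Thus $Z$ is a connected component of the scheme $Z_u$. As $Z_u$ is connected, $Z=Z_u$.
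\end{proof}

\subsection{Two properties of fibred envelopes}

\begin{prop}\label{prop_binomial}
A fibred envelope with a base of dimension $b$ has degree $d\ge2^b\binom nb$.
\end{prop}

\begin{proof}
Let $u$ be general. Along $Z_u$ the map $d\varphi$ is onto $T_uB$, which is a smooth system. By \eqref{dphi}, the linear equations of $\PP(\Lambda_u)$ then generate $N^*_{Z_u/X}(1)\simeq\cO(1)^b$. Since $\dim Z_u=n-b$, already $n$ general ones among them generate it. So $Z_u$ is a connected component of the scheme cut out on $X$ by these $n$ hyperplanes. By \cite[prop.~9.1.1]{Fu} its contribution to $d=H^n$ is
\[
\int_{Z_u}(1+H)^n=2^b\binom nb .
\]
The other components contribute non-negatively \cite[thm.~12.2]{Fu}.
\end{proof}

\begin{prop}\label{prop_morphism}
If $X$ is a fibred envelope with $n\ge6b$, then $\varphi$ is a morphism.
\end{prop}

\begin{proof}
We use the compactness of Chow varieties. A sequence of projective varieties of dimension $k$ and bounded degree has a subsequence which converges, both as cycles and as sets, to a limit of pure dimension $k$.

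Let $(x,u)$ and $(x,u')$ lie in the closure of the graph of $\varphi$. By Zariski's main theorem it is enough to prove $u=u'$. Choose general points $x_i\to x$ with $u_i:=\varphi(x_i)\to u$. We may assume that $Z_{u_i}$ converges to a set $Z\subset X\cap\PP(\Lambda_u)$ of pure dimension $n-b$, which contains $x$. In the same way we get $Z'\subset X\cap\PP(\Lambda_{u'})$. The sets $Z$ and $Z'$ meet and $X$ is smooth, so
\[
\dim\PP(\Lambda_u\cap\Lambda_{u'})\ \ge\ \dim Z\cap Z'\ \ge\ n-2b\ \ge\ 4b .
\]

Let $v\in\Lambda_u$ be arbitrary, and choose $v_i\in\Lambda_{u_i}$ converging to $v$. For $z\in Z_{u_i}$, the condition $v_i\in\hT_zZ_{u_i}$ is given by the $b$ linear equations $Q(z,v_i)=0$, $Q\in T_{u_i}B$. So it holds on a subvariety of dimension $n-2b$ and degree at most $2^b$. In the limit we obtain a set $Y\subset X\cap\PP(\Lambda_u)$, of codimension $2b$ in $\PP(\Lambda_u)$, such that $v\in\hT_zX$ for all $z\in Y$. Construct $Y'$ from any $v'\in\Lambda_{u'}$ in the same way.

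Each of $Y$ and $Y'$ meets $\PP(\Lambda_u\cap\Lambda_{u'})$ in a subset of codimension at most $2b$ in this space. So they have a common point $z$. Both $v$ and $v'$ lie in the Lagrangian subspace $\hT_zX$, hence $\omega(v,v')=0$. Thus $\Lambda_{u'}=\Lambda_u^\perp=\Lambda_u$.
\end{proof}

\subsection{Classification}\label{section_classification}

\begin{proof}[Proof of theorem \ref{thm_lines}]
By assumption $X$ is not linear. If \eqref{range} fails, then $p\le c-2$, because $n\geq4$. This means $c\ge\frac{n+1}2>\frac n3+1$, and both inequalities hold strictly.

So assume \eqref{range}. By proposition \ref{prop_envelope}, for general $x$ the form $F_x$ does not vanish on $D_x$, and proposition \ref{prop_clifford} applies. Its part (i) says that $c\ge\frac n3+1$, and that in case of equality $\cL_x$ is a Severi variety in $\PP(T_xX)$. A smooth Legendrian variety has this property if and only if it is one of the varieties \eqref{four}. This is \cite[thm.~1.2]{Ye2}, which rests on a recognition theorem of Hwang; see also \cite{HY}. So (a) holds.

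For (b) we must show that $\delta=n+1-2c$ is less than $2\log_2n$. This is clear if $\delta\le2$. Otherwise proposition \ref{prop_clifford}(ii) gives $2^{(\delta-2)/2}\le c-2<n/2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_degree}]
By proposition \ref{prop_2c} we have $2^c<D(n)$, so one of the inequalities in theorem \ref{thm_lines} fails. Hence $X$ is a fibred envelope with $b\le n/4$. The case $b=0$ is trivial. Otherwise proposition \ref{prop_binomial} gives
\begin{equation}\label{growth}
d\ \ge\ 2^b\binom nb\ \ge\ \Big(\frac{2n}b\Big)^b .
\end{equation}
The last expression increases with $b$ for $0<b\le n/4$. If $b>n/6$, we get $d\ge12^{n/6}\ge D(n)$, a contradiction. So $6b\le n$, and $\varphi$ is a morphism by proposition \ref{prop_morphism}.
\end{proof}

\subsection{Special fibres}\label{section_special}

\begin{proof}[Proof of theorem \ref{thm_fine}]
If $b(b+3)>2n$, then $6b\le n$ gives $b>\sqrt n$, and $d>n^{\sqrt n/2}$ by \eqref{growth}. This proves the claim about the degree. From now on $b\ge1$ and $b(b+3)\le2n$. Let $\tilde\varphi\colon X\to\tilde B$ be the lift of $\varphi$.

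\medskip\noindent\emph{Step 1: a good point in each fibre.}
Fix $u\in\tilde B$ and general points $u_i\to u$. Fix a Lagrangian complement $\Lambda'$ to $\Lambda_u$. For large $i$ it is also a complement to $\Lambda_{u_i}$, and we identify it with $\Lambda_{u_i}^*$.

Take local coordinates $t_1,\dots,t_b$ on $\tilde B$ centred at $u_i$. The nearby Lagrangian subspaces are the graphs of quadratic forms $Q(t)\colon\Lambda_{u_i}\to\Lambda'$ with $Q(0)=0$. The cone $\hat X$ contains the points $v+Q(t)v$ for all solutions $(t,v)$ of
\begin{equation}\label{local}
\partial_jQ(t)(v,v)=0,\qquad j=1,\dots,b .
\end{equation}
There are $b(b+3)/2\le n$ quadrics $\partial_jQ(0)$ and $\partial_j\partial_kQ(0)$, so they have a common zero $z_i=[v]\in Z_{u_i}$. The vectors $\partial_jQ(0)v\in\Lambda'$ are independent. Hence \eqref{local} defines a manifold near $(0,v)$. By the choice of $v$, the vectors $\partial/\partial t_k$ are tangent to it at this point. Their images in $V$ are the $\partial_kQ(0)v$. Thus $\dim(\hT_{z_i}X\cap\Lambda')\ge b$.

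After passing to a subsequence, $z_i$ converges to a point $z=[y]$ of $\tilde\varphi^{-1}(u)$ with $\dim(\hT_zX\cap\Lambda')\ge b$. So $\hT_zX\to V/\Lambda_u$ has rank at least $b$. By \eqref{dphi},
\begin{equation}\label{good}
\text{the map }\ \xi\mapsto Q_\xi(y,\cdot)\ \text{ has rank }b .
\end{equation}
In particular $d\varphi$ has the maximal rank $b$ near $z$. So $\varphi$ maps a neighbourhood of $z$ onto a $b$-dimensional submanifold of $\LG(V)$. This submanifold is the branch of $B$ corresponding to $u$. Hence $\tilde B$ is smooth at $u$ and $\nu$ is an immersion there.

\medskip\noindent\emph{Step 2: $X=X_\nu$.}
The map $x\mapsto(\tilde\varphi(x),x)$ embeds $X$ in $\PP(\Lambda)$ with codimension $b$, and the image lies in $X_\nu$. The equations of $X_\nu$ give a map of bundles of rank $b$,
\[
\tilde\varphi^*T_{\tilde B}\otimes\cO_X(-2)\longrightarrow N^*_{X/\PP(\Lambda)} .
\]
Let $R$ be its degeneracy divisor. It misses the general fibres, and it misses every point satisfying \eqref{good}. We claim that $R$ is empty.

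Otherwise $\dim\tilde\varphi(R)<b$, and for some $u$ the set $R\cap\tilde\varphi^{-1}(u)\subset\PP(\Lambda_u)$ has dimension at least $n-b$. Apply Step 1 to this $u$. We may assume that the cycles $Z_{u_i}$ converge to a cycle $\sum m_jY_j$ in $X\cap\PP(\Lambda_u)$, with $z\in Y_1$. Then
\begin{equation}\label{zero}
\sum_jm_j\,R\cdot Y_j\cdot H^{n-b-1}=0 .
\end{equation}
The variety $Y_1$ meets $R$ for reasons of dimension. It is not contained in $R$, because $z\notin R$. So the term with $j=1$ is positive.

Now consider the intersection product of $Y_1$ and $Y_j$ in $\PP(\Lambda_u)$, as a class on $Y_1\cap Y_j$ \cite[\S8.1]{Fu}. Its image in the Chow group of $Y_1$ is $(\deg Y_j)H^b\cdot Y_1$, and symmetrically for $Y_j$. So on $X$ we have
\[
(\deg Y_j)\,H^b\cdot Y_1=(\deg Y_1)\,H^b\cdot Y_j .
\]
As $n-b-1\ge b$, all the terms of \eqref{zero} are positive, a contradiction.

So $R$ is empty, and $X$ is an open and closed subscheme of $X_\nu$. The fibres of $X_\nu\to\tilde B$ are connected and $X$ meets all of them. Hence $X=X_\nu$.
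\end{proof}

\subsection{Proofs of the corollaries}\label{section_corollaries}

\begin{proof}[Proof of corollary \ref{cor_picard}]
A fibred envelope with $b\ge1$ contains a non-zero effective divisor disjoint from a general fibre, so its Picard number is at least $2$. Hence $d\ge D(n)$ by theorem \ref{thm_degree}, and theorem \ref{thm_lines} applies to $X$.

If $r\le\frac{n+1}2$, both bounds on $r$ hold strictly. Otherwise, by Mori's theorem, a general point lies on a rational curve of anticanonical degree at most $n+1$ \cite[V.1]{Ko}, and this curve must be a line. Then $r=n+1-c$ by lemma \ref{lem_lines}, and we conclude by theorem \ref{thm_lines}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor_minimal}]
Assume $d\le2n$. For $n\ge10$ we have $2n<2^{n/3+1}$, so theorem \ref{thm_degree} gives $b=1$ and $d=2n$. By theorem \ref{thm_fine}, $X$ is a divisor of class $2H+K_{\tilde B}$ in a bundle $\PP(\Lambda)$ over a smooth curve of genus $g$. Therefore
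\[
d=2\deg\Lambda^*+2g-2 .
\]
A smooth non-linear Legendrian variety is not contained in a hyperplane \cite[prop.~17]{LM}. Since $\Lambda^*$ is globally generated of rank $n+1$, this gives
\[
2n+2\le h^0(\Lambda^*)\le n+1+\deg\Lambda^* .
\]
So $g=0$ and $\deg\Lambda^*=n+1$. A trivial summand of $\Lambda$ would give a vector $v\neq0$ with $X\subset\PP(v^\perp)$. Hence $\Lambda\simeq\cO(-1)^{n+1}$, and $X$ is a divisor of bidegree $(0,2)$ in the Segre variety $\PP^1\times\PP^n$.
\end{proof}

\subsection{Sections of conormal varieties}\label{section_examples}

We use the following result of \cite{Bu4}. Let $Y\subset\PP(V_0)$ be an irreducible non-linear Legendrian variety, possibly singular, and let $v\in V_0$ be general. Then the projection from $v$ maps $Y\cap\PP(v^\perp)$ injectively onto a Legendrian subvariety of $\PP(v^\perp/v)$, and it is an embedding away from the singular locus of $Y$. The reason is that the lines through $[v]$ in $\PP(v^\perp)$ are isotropic, while the isotropic secant and tangent lines of $Y$ do not fill $\PP(V_0)$.

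\begin{proof}[Proof of proposition \ref{prop_examples}]
Let $M\subset\PP(U)$ be smooth of dimension $b$, with hyperplane class $L$. Put $k:=n+b+1$ and $V_0:=(U\otimes\C^k)\oplus(U\otimes\C^k)^*$. Let $\Lambda$ be the bundle on $M$ with the Lagrangian fibres
\[
\Lambda_m:=(\hat m\otimes\C^k)\oplus(\hat m\otimes\C^k)^\perp .
\]
Let $\tilde Y\subset\PP(\Lambda)$ consist of the points $[m\otimes a,\eta]$ such that $\eta$ vanishes on $\hT_mM\otimes a$. It is the zero scheme of a section of $\Omega_M\otimes\cO(2)$. Away from the locus $a=0$ it is smooth and embeds in $\PP(V_0)$. This locus has codimension $k>b$ in $\PP(\Lambda)$. So $\tilde Y$ is irreducible of codimension $b$, and the locus $a=0$ has codimension $n+1$ in it.

The cone over the image $Y$ of $\tilde Y$ is the conormal variety of the cone over $M\times\PP^{k-1}$. So $Y$ is Legendrian. Apply the construction above repeatedly, until the dimension is $n$. We obtain a smooth Legendrian variety $X$, isomorphic to a linear section of $\tilde Y\setminus\{a=0\}$. The total Segre class of $\Lambda$ is $\big(\frac{1+L}{1-L}\big)^k$, and therefore
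\[
d=\int_Mc(\Omega_M)\Big(\frac{1+2L}{1-2L}\Big)^k,\qquad
K_X=(2b-n-1)H+2K_M+2kL .
\]

For (i), note that $d$ is a polynomial in $k$ of degree $b$. The general fibre of $X\to M$ is a smooth complete intersection of $b$ quadrics in a Lagrangian $\PP^n$, namely the reduction of $\PP(\Lambda_m)$. Different fibres are disjoint and $n\ge2b$, so they lie in different Lagrangian subspaces. Thus $M$ maps birationally onto a subvariety $B$ of the Lagrangian Grassmannian. By \eqref{dphi} the quadrics of $T_uB$ vanish on the general fibre, so they are its equations.

For (ii), take $M=\PP^n$ with $L=\cO(1)$. Then $k=2n+1$ and $K_X=(n-1)H+2nL$ is ample. The degree is the coefficient of $t^n$ in $(1-t)^{n+1}\big(\frac{1+2t}{1-2t}\big)^{2n+1}$. Cauchy's estimate on the circle $|t|=\frac14$ bounds it by $4^n(\frac54)^{n+1}3^{2n+1}<4\cdot45^n$.
\end{proof}

\begin{rem}
For $M=\PP^{m-1}$ and $k=m$, the variety $Y$ is the variety $X_{\rm deg}(m,1)$ of pairs of degenerate matrices from \cite{Bu3}. So the two series of that article fall on the two sides of theorem \ref{thm_lines}. The degenerate matrices give the model for envelopes. The invertible ones give $X_{\rm inv}(4)=\mathbb S_6$, which attains the bound in (a), and $X_{\rm inv}(3)$, which is next to it.
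\end{rem}

\end{document}
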